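\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbf R}
\newcommand{\OO}{\mathscr O}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Generic vanishing and minimal degree]{Generic vanishing and minimal degree on arbitrary principally polarized abelian varieties}
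\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all $GV$-subschemes of all ppavs of dimension at most six, with no indecomposability or nondegeneracy assumption. This follows from a structure theorem, valid in every dimension, which describes the $GV$-subschemes of a product in terms of those of its factors. We also prove that a nondegenerate effective $d$-cycle on a $g$-dimensional ppav has degree at least $g!/(g-d)!$, with equality exactly when its class is minimal.
\end{abstract}

\maketitle

\section{Introduction}

Casalaina-Martin, Popa and Schreieder \cite{CMPS} classified the geometrically nondegenerate $GV$-subschemes of indecomposable principally polarized abelian varieties (ppavs) of dimension five. The first goal of this paper is a classification which assumes nothing about either the subscheme or the principal polarization.

Let $(B,\Theta_B)$ be an indecomposable ppav. Call a subvariety of $B$ \emph{standard} if, up to sign and translation, it is a point, $\Theta_B$, $B$ itself, a locus $W_d$ in a Jacobian, or the Fano surface of lines in the intermediate Jacobian of a smooth cubic threefold. Every ppav is a product of indecomposable ones, and we define \emph{standard arrangements} by induction on the number of factors. Both subsets of the zero-dimensional ppav are standard arrangements. If $A=B\times C$ with $B$ indecomposable, and $p\colon A\to C$ is the projection, a closed subset $X\subseteq A$ is a standard arrangement if there is a chain
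\[
\emptyset=Y_0\subset Y_1\subset\dots\subset Y_n=p(X)
\]
of standard arrangements in $C$ such that, for each $i$, all fibers of $X$ over $Y_i\setminus Y_{i-1}$ are equal to one standard subvariety $S_i\subseteq B$.

\begin{introthm}\label{A}
Let $(A,\Theta)$ be a ppav of dimension at most $6$, or more generally one whose indecomposable factors have dimension at most $6$. A closed subscheme $X\subseteq A$ is a $GV$-subscheme if and only if it is reduced and is a standard arrangement.
\end{introthm}

Here a coherent sheaf $F$ on $A$ is a $GV$-sheaf if
\[
\codim\{\alpha\in\Pic^0(A)\mid H^i(A,F\otimes\alpha)\neq0\}\geq i\quad\text{for all } i\ge 0,
\]
and $X$ is a $GV$-subscheme if $\I_X(\Theta)$ is a $GV$-sheaf. We allow $X=\emptyset$ and $X=A$. Theorem~\ref{A} is deduced from the known indecomposable cases by means of the following statement. It is our main result, and it has no restriction on dimensions.

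\begin{introthm}\label{B}
Let $(A,\Theta)=(B,\Theta_B)\times(C,\Theta_C)$ be a product of ppavs with $B$ indecomposable. A closed subscheme $X\subseteq A$ is a $GV$-subscheme if and only if the following two conditions hold:
\begin{enumerate}
\item[(a)] $X$ is reduced.
\item[(b)] There are $GV$-subschemes $\emptyset=Y_0\subset Y_1\subset\dots\subset Y_n=p(X)$ of $C$ and $GV$-subvarieties $S_1,\dots,S_n$ of $B$ such that the set-theoretic fiber of $X$ over each point of $Y_i\setminus Y_{i-1}$ is $S_i$.
\end{enumerate}
Moreover, every $GV$-subscheme of a ppav is seminormal, and each of its irreducible components is a product of $GV$-subvarieties of the indecomposable factors.
\end{introthm}

The list is not confined to Brill--Noether loci of curves of compact type, even for surfaces of minimal class in fivefolds; see Example~\ref{ex:new}. The Chern character of an arbitrary $GV$-subscheme is computed in Proposition~\ref{prop:types}.

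Our second goal is to replace the hypothesis of minimal cohomology class, in \cite[Theorem~B]{CMPS} and elsewhere, by a single numerical inequality. For an effective $d$-cycle $Z$ on $A$, let $r(Z)$ be the rank of the restriction of $H^0(A,\Omega_A^d)$ to the smooth locus of the support of $Z$. Thus the Gauss image of $Z$ spans a $\PP^{r(Z)-1}$ in the Pl\"ucker embedding. If $g=\dim A$, then $Z$ is \emph{nondegenerate} in the sense of Ran \cite{Ran} when $r(Z)=\binom gd$. Write $\theta=[\Theta]$.

\begin{introthm}\label{C}
Let $Z$ be an effective $d$-cycle on a ppav $(A,\Theta)$ of dimension $g$. Then
\[
(\theta^d\cdot Z)\ \geq\ d!\cdot r(Z).
\]
In particular, a nondegenerate $Z$ has degree at least $\frac{g!}{(g-d)!}$. Equality holds in this last bound if and only if $[Z]=\frac{\theta^{g-d}}{(g-d)!}$. In that case $Z$ is reduced, and it is irreducible if $A$ is simple.
\end{introthm}

\subsection*{Context and previous work}
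Let $X$ be a subvariety of dimension $1\le d\le g-2$ of an indecomposable ppav. Conjectures of Debarre \cite{De2} and Pareschi--Popa \cite{PP2} predict that the following are equivalent:
\begin{enumerate}
\item $X$ has minimal class $\frac{\theta^{g-d}}{(g-d)!}$.
\item $X$ is a geometrically nondegenerate $GV$-subscheme.
\item $X$ is standard.
\end{enumerate}
One knows that $(3)\Rightarrow(2)\Rightarrow(1)$, see \cite{PP2,Ho}. The implication $(1)\Rightarrow(3)$ holds for $d=1$ by the Matsusaka--Ran criterion, for $g=4$ by \cite{Ran}, and on Jacobians by \cite{De2}. The implication $(2)\Rightarrow(3)$ was proved for $d=1,g-2$ in \cite{PP2}, for $g=5$ in \cite{CMPS}, and for $d=2,g-3$ and $g\geq6$ in a recent preprint of Chen \cite{Ch}. Schreieder \cite{Sch} showed that subschemes as in (2) are integral. Recently Meng--Popa \cite{MP} and Huang--Jiang \cite{HJ} showed that the nondegeneracy in (2) is automatic, and that it is enough to assume that $\I_X(2\Theta)$ satisfies $IT_0$.

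The Matsusaka--Ran criterion has two features which these higher-dimensional statements lack. It applies to every ppav, decomposable or not, and it asks only that a generating $1$-cycle have degree $g$, without prescribing its class. Theorem~\ref{B} supplies the first feature for condition (2), and Theorem~\ref{C} supplies the second for condition (1).

Both fit the analogy with projective space described in \cite{PP1}. Theorem~\ref{B} corresponds to the classification of reduced $2$-regular schemes by Eisenbud, Green, Hulek and Popescu \cite{EGHP}, with the difference that reducedness is now a conclusion. For products of elliptic curves, its recursion resembles that of lopsided set systems \cite{BCDK}. Theorem~\ref{C} corresponds to the bound $\deg\geq1+\codim$, and it says that the subvarieties of minimal class are precisely those of minimal degree. The closest earlier bound that we know is Ran's inequality $(V\cdot W)\geq\binom gd$ for nondegenerate subvarieties of complementary dimensions, see \cite[Theorem~3.1]{De2}. Applied to an intersection of theta divisors, it falls short of Theorem~\ref{C} by the factor $d!$.

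We do not prove Debarre's conjecture $(1)\Rightarrow(3)$, nor any new indecomposable case of $(2)\Rightarrow(3)$. By Theorem~\ref{B}, the latter implication is the only obstacle to removing the bound on dimensions from Theorem~\ref{A}.

\subsection*{Ingredients and outline of the proofs}

(1) For a $GV$-sheaf on $B\times C$ we take the Fourier--Mukai transform along $B$ only, and localize at the generic point of a component $W$ of its support in $\Pic^0(B)$. A depth argument shows that a single cohomology sheaf survives (Lemma~\ref{lem:leading}). A first consequence is that $p(X)$ is a $GV$-subscheme.

(2) We apply this to the ideal of $X$ in $B\times p(X)$. Theta-duality on $B$ shows that the surviving sheaf is an ideal sheaf on $p(X)$, and that $W$ determines the fiber of $X$ over a nonempty open subset. Removing that subset leaves a smaller $GV$-subscheme (Proposition~\ref{prop:peel}). Iterating gives (a) and (b).

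(3) The same induction proves seminormality. This is what allows us, for the converse, to recover the ideal sheaf from the set-theoretic data in (b).

(4) For Theorem~\ref{C} we let $Z$ act on $H^0(A,\Omega_A^d)$ and show that the eigenvalues are totally nonnegative algebraic integers. The inequality of arithmetic and geometric means then bounds the trace. For $d=1$ this argument is due to Debarre \cite{De1}, and related operators appear in \cite{Ran,Sch}. For $d\geq2$ the conjugates of an eigenvalue may occur on other Hodge components of $H^d(A)$, where there is no positivity. The new point is to control them by conjugating the pair $(A,Z)$ itself.

\subsection*{Proof of Theorem \ref{A}}
By Theorem~\ref{thm:indec} below, a nonempty proper $GV$-subscheme of an indecomposable ppav is integral and has minimal class. In dimension at most $6$ it is therefore standard by \cite{PP2,CMPS,Ch}; the preprint \cite{Ch} is needed only for factors of dimension exactly $6$. Conversely, standard subvarieties are $GV$ by \cite{PP2,Ho}. Theorem~\ref{A} now follows from Theorem~\ref{B} by induction on the number of factors.

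\subsection*{Conventions}
The ground field is $\CC$, and varieties are integral. The algebraic closure of a finitely generated extension of $\CC$ is isomorphic to $\CC$ as a field, so results on complex ppavs apply over it. Indecomposability and the $GV$ property are unaffected by such an extension. A subscript denotes extension of scalars.

\section{Preliminaries}

\subsection{$GV$-sheaves}
Write $\hat A=\Pic^0(A)$ and let $\Phi_A\colon D^b(A)\to D^b(\hat A)$ be the Fourier--Mukai equivalence \cite{Mu}. By \cite[Theorem~A]{PP3}, a sheaf $F$ is $GV$ if and only if
\begin{equation}\label{eq:GV}
\codim\Supp R^i\Phi_A(F)\geq i\quad\text{for all } i.
\end{equation}
The long exact cohomology sequence and the K\"unneth formula give the following.

\begin{lemma}\label{lem:closure}
Extensions of $GV$-sheaves, cokernels of injective maps between $GV$-sheaves, and external tensor products of $GV$-sheaves are $GV$.
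\end{lemma}

In particular, if $Y'\subseteq Y$ are $GV$-subschemes, then $\OO_Y(\Theta)$ and $(\I_{Y'}/\I_Y)(\Theta)$ are $GV$-sheaves.

\subsection{The indecomposable case}
Let $(B,\Theta_B)$ be a ppav. For $\alpha\in\hat B$, let $\vartheta_\alpha$ be a generator of $H^0(B,\OO_B(\Theta_B)\otimes\alpha)$, and let $\Theta_\alpha$ be its divisor. The theta-dual of a closed subscheme $S\subseteq B$ is
\[
V(S)=\{\alpha\in\hat B\mid S\subseteq\Theta_\alpha\}.
\]
The next statement collects the known results that we need.

\begin{theorem}[\cite{PP2,Sch,JP,MP,HJ}]\label{thm:indec}
Let $(B,\Theta_B)$ be indecomposable, and let $S$ be a $GV$-subscheme with $\emptyset\neq S\neq B$. Then:
\begin{enumerate}
\item $S$ is integral, normal, and of minimal class.
\item $V(S)$ is irreducible of codimension $\dim S+1$ and is the support of $\Phi_B(\I_S(\Theta_B))$. At the generic point of $V(S)$, the cohomology of this complex has total length one.
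\item $S=\bigcap_{\alpha\in V(S)}\Theta_\alpha$ as a scheme.
\end{enumerate}
\end{theorem}

Here is how this is obtained from the references. By \cite[Theorem~A]{MP} or \cite[Theorem~1.3]{HJ}, $S$ is geometrically nondegenerate. By \cite[Theorems~5.2 and~6.1]{PP2}, in the form given in \cite{Sch}, $S$ then has minimal class. Moreover $V(S)$ has a natural scheme structure of the stated codimension, $\Phi_B(\I_S(\Theta_B))$ is the derived dual of a line bundle on it, and $V(V(S))=S$. By \cite[Theorem~2]{Sch}, both $S$ and $V(S)$ are integral, which gives (2). It also gives (3), since the theta-dual of a reduced scheme is the intersection of the theta divisors attached to its points; see \cite[\S2]{GL}. Normality is \cite[Lemma~7.8]{JP}, and is due to \cite{EL} when $S$ is a theta divisor.

\subsection{Seminormality}\label{sub:sn}
Let $Y$ be a reduced scheme of finite type over $\CC$. Call a function on the closed points of an open subset of $Y$ \emph{weakly regular} if its pullback to the normalization is regular. These are the regular functions on the seminormalization, so they restrict to weakly regular functions on reduced closed subschemes. The scheme $Y$ is \emph{seminormal} if every weakly regular function is regular. Products of seminormal schemes are seminormal \cite[\S5]{GT}.

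\begin{lemma}\label{lem:sn}
Let $Y=Y'\cup Y''$ be seminormal, with $Y'$ and $Y''$ closed and reduced. Then the scheme $Y'\cap Y''$ is reduced.
\end{lemma}

\begin{proof}
Let $f$ be a local function on $Y'$ which vanishes on the set $Y'\cap Y''$. Its extension by zero to $Y$ is weakly regular, hence regular. Therefore $f\in\I_{Y''}\cdot\OO_{Y'}$.
\end{proof}

\section{The partial Fourier--Mukai transform}

\subsection{}
In this section we show that the $GV$ property on $B\times C$ passes to certain sheaves on $C$. For a coherent sheaf $F$ on $B\times C$, let
\[
R(F)\in D^b(\hat B\times C)
\]
be its Fourier--Mukai transform along $B$. Denote its cohomology sheaves by $R^j(F)$, and let $q\colon\hat B\times C\to\hat B$ be the projection. Transforming $R(F)$ along $C$ gives $\Phi_{B\times C}(F)$.

\begin{lemma}\label{lem:relative}
If $F$ is $GV$, then $q(\Supp R^j(F))$ has codimension at least $j$ in $\hat B$.
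\end{lemma}

\begin{proof}
Put $c=\dim C$ and choose a sufficiently ample line bundle $L$ on $C$. The $j$-th cohomology sheaf of $\RR q_*(R(F)\otimes L)$ is then $q_*(R^j(F)\otimes L)$, and its support is $q(\Supp R^j(F))$. Write $\Phi_C(L^{-1})=E^\vee[-c]$, where $E$ is a vector bundle. Since the transform along $C$ is an equivalence linear over $\hat B$, we have
\[
\RR q_*(R(F)\otimes L)\simeq\RR\hat q_*\big(\Phi_{B\times C}(F)\otimes E\big)[c],
\]
where $\hat q\colon\hat B\times\hat C\to\hat B$ is the projection.

Let $w\in\hat B$ be a scheme-theoretic point of codimension $k$. By \eqref{eq:GV}, the fiber over $w$ of $\Supp R^b\Phi_{B\times C}(F)$ has dimension at most $c-b+k$. Hence the stalk at $w$ of $R^a\hat q_*(R^b\Phi_{B\times C}(F)\otimes E)$ vanishes whenever $a+b-c>k$. So the complex above has no cohomology at $w$ in degrees $j>k$.
\end{proof}

\begin{lemma}\label{lem:leading}
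Let $F$ be a $GV$-sheaf on $B\times C$, and let $W$ be an irreducible component of $q(\Supp R(F))$, of codimension $k$. Let $w$ be its generic point, with local ring $(\OO_w,\mathfrak m,\kappa)$, and let $P_w$ be the corresponding line bundle on $B_\kappa$.
\begin{enumerate}
\item The restriction of $R(F)$ to $\operatorname{Spec}\OO_w\times C$ is of the form $T[-k]$, where $T$ is a nonzero coherent sheaf killed by a power of $\mathfrak m$.
\item The subsheaf of $T$ killed by $\mathfrak m$ is isomorphic to $p_*(F_\kappa\otimes P_w)$.
\item If $\mathfrak mT=0$, then $T$ is a $GV$-sheaf on $C_\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the restricted complex. By the choice of $W$, it is nonzero and its cohomology sheaves are killed by a power of $\mathfrak m$. They vanish in degrees $>k$ by Lemma~\ref{lem:relative}. Self-duality of the Koszul complex of the regular local ring $\OO_w$, together with base change, gives
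\[
\RR\mathcal Hom_{\OO_w}(\kappa,R)[k]\ \simeq\ R\otimes^{\mathbf L}_{\OO_w}\kappa\ \simeq\ \RR p_*(F_\kappa\otimes P_w).
\]
Let $j$ be the lowest degree in which $R$ has cohomology. In degree $j-k$, the cohomology of the left-hand side is the subsheaf of $\mathcal H^j(R)$ killed by $\mathfrak m$, which is nonzero. The right-hand side has no cohomology in negative degrees. Hence $j=k$, and (1) and (2) follow.

If $\mathfrak mT=0$, then $R^i\Phi_{C_\kappa}(T)$ is the restriction of $R^{i+k}\Phi_{B\times C}(F)$ to $\operatorname{Spec}\OO_w\times\hat C$. By \eqref{eq:GV}, its support has codimension at least $i$ in $\hat C_\kappa$. This proves (3).
\end{proof}

\subsection{Projections}
We write $\vartheta_w$ for a generator of $H^0(B_\kappa,\OO(\Theta_B)\otimes P_w)$.

\begin{corollary}\label{cor:proj}
The scheme-theoretic image $Y\subseteq C$ of a $GV$-subscheme $X\subseteq B\times C$ is a $GV$-subscheme.
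\end{corollary}

\begin{proof}
We may assume that $\I_Y\neq0$. Let $w$ be the generic point of $\hat B$. A general theta translate contains the image of no associated point of $X$, so $\vartheta_w$ is a nonzerodivisor on $X_\kappa$. Consequently
\[
p_*\big(\I_X(\Theta)_\kappa\otimes P_w\big)=\vartheta_w\cdot\I_Y(\Theta_C)_\kappa\neq0.
\]
We conclude by applying Lemma~\ref{lem:leading} to $F=\I_X(\Theta)$ and $W=\hat B$, for which $\mathfrak m=0$.
\end{proof}

\section{Reduction to the indecomposable case}

\subsection{}
This section contains the proof of Theorem~\ref{B}. We argue by induction on the number of indecomposable factors of $A=B\times C$, the case of no factors being trivial. Thus $B$ is indecomposable, and we assume throughout:
\begin{equation}\label{eq:ind}
\text{Every $GV$-subscheme of $C$ is reduced and seminormal.}
\end{equation}
By our conventions, this also holds after extending scalars to the algebraic closure of a function field.

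Let $X\subseteq A$ be a $GV$-subscheme and put $Y=p(X)$. By Corollary~\ref{cor:proj} and \eqref{eq:ind}, the scheme-theoretic image $Y$ is a reduced $GV$-subscheme. By Lemma~\ref{lem:closure},
\[
F_X:=(\I_X/\I_{B\times Y})(\Theta)\subseteq\OO_{B\times Y}(\Theta)
\]
is a $GV$-sheaf. It vanishes exactly when $X=B\times Y$.

\subsection{Removing one stratum}

\begin{proposition}\label{prop:peel}
Suppose that $X\neq B\times Y$, and let $W$ be an irreducible component of $q(\Supp R(F_X))$. There are a $GV$-subvariety $S\subsetneq B$ with $V(S)=W$, and a $GV$-subscheme $Y'\subsetneq Y$, with the following property. If $M=\I_{Y'}/\I_Y$ and $X'=X\cap(B\times Y')$, then there is an exact sequence
\begin{equation}\label{eq:peel}
0\longrightarrow\OO_S\boxtimes M\longrightarrow\OO_X\longrightarrow\OO_{X'}\longrightarrow0,
\end{equation}
whose first map is induced by the inclusion $M\subseteq\OO_Y$. Moreover, $X'$ is a $GV$-subscheme.
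\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:leading} to $F_X$ and keep its notation. The subsheaf of $T$ killed by $\mathfrak m$ is $M_w(\Theta_C)$, where
\[
M_w=\{f\in\OO_{Y_\kappa}\mid f\cdot\vartheta_w=0\text{ on }X_\kappa\}.
\]
This is a nonzero ideal in the structure sheaf of the reduced scheme $Y_\kappa$. Its support is therefore a union of irreducible components $(Y^1)_\kappa,\dots,(Y^m)_\kappa$, with $m\geq1$, where the $Y^l$ are components of $Y$.

\smallskip\noindent
\emph{Step 1: the fibers of $X$ over the generic points of the $Y^l$.}
Let $y$ be the generic point of one of the $Y^l$. Let $\Omega$ be an algebraic closure of $\CC(y)$, and let $X_\Omega\subseteq B_\Omega$ be the geometric fiber. Since $Y$ is reduced, $\OO_{Y,y}$ is a field. Hence $\Phi(\I_{X_\Omega}(\Theta_B))$ is obtained from $R(F_X)$, viewed as a complex on $\hat B\times Y$, by flat base change. By Lemma~\ref{lem:relative} and \eqref{eq:GV}, it follows that $X_\Omega$ is a $GV$-subscheme. It is nonempty because $y\in p(X)$.

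Since $M_w$ is nonzero at the generic point of $(Y^l)_\kappa$, the section $\vartheta_w$ vanishes on the fiber of $X_\kappa$ over that point. This means that $W_\Omega\subseteq V(X_\Omega)$. In particular $X_\Omega\neq B_\Omega$, and Theorem~\ref{thm:indec} applies. By part (2) of that theorem, the image of $V(X_\Omega)$ in $\hat B$ is irreducible and lies in $q(\Supp R(F_X))$. It contains the component $W$, so it is equal to $W$. We obtain $V(X_\Omega)=W_\Omega$. Part (3) now gives
\begin{equation}\label{eq:S}
X_\Omega=S_\Omega,\qquad\text{where}\quad S:=\bigcap_{\alpha\in W}\Theta_\alpha\subseteq B .
\end{equation}
Thus $S$ is a $GV$-subvariety with $V(S)=W$, and it does not depend on $l$.

\smallskip\noindent
\emph{Step 2: $\mathfrak mT=0$.}
By Step 1 and Theorem~\ref{thm:indec}(2), the sheaf $T$ has length one at the generic point of each $(Y^l)_\kappa$. So $\mathfrak mT$ vanishes at these points. If $\mathfrak mT$ were nonzero, it would meet the subsheaf $M_w(\Theta_C)$ nontrivially, because $T$ is killed by a power of $\mathfrak m$. But $Y_\kappa$ is reduced, so every nonzero subsheaf of $M_w$ is nonzero at one of these generic points. Hence $\mathfrak mT=0$. By Lemma~\ref{lem:leading}(3), the sheaf $T=M_w(\Theta_C)$ is $GV$.

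\smallskip\noindent
\emph{Step 3: $M_w$ is defined over $\CC$.}
Let $J\subseteq\OO_{C_\kappa}$ be the preimage of $M_w$. The sheaf $J(\Theta_C)$ is an extension of $M_w(\Theta_C)$ by $\I_Y(\Theta_C)_\kappa$, hence is $GV$. By \eqref{eq:ind}, the ideal $J$ is radical. Multiplication by $\vartheta_w$ embeds $\OO_{C_\kappa}/J$ into the direct image of a line bundle on $X_\kappa$. So the associated points of $\OO_{C_\kappa}/J$ are images of associated points of $X_\kappa$, and the closures of the latter are defined over $\CC$. Therefore $J=(\I_{Y'})_\kappa$ for a reduced subscheme $Y'\subsetneq Y$, which is $GV$. We have $M_w=M_\kappa$, with $M$ as in the statement.

\smallskip\noindent
\emph{Step 4: the exact sequence.}
The sections $\vartheta_\alpha$, for $\alpha\in W$, form a section of a line bundle on $X\times W$. Its product with any local section of $M$ vanishes over the generic point of $W$. Since $X\times W$ is flat over the integral scheme $W$, this product is zero. Thus $M\cdot\vartheta_\alpha=0$ on $X$ for every $\alpha\in W$. By \eqref{eq:S}, the natural map $\OO_B\boxtimes M\to\OO_X$ factors through $\OO_S\boxtimes M$. Its cokernel is $\OO_{X'}$.

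The associated points of $\OO_S\boxtimes M$ are the generic points of the varieties $S\times Y^l$. At these points the map $\OO_S\boxtimes M\to\OO_X$ is an isomorphism by \eqref{eq:S}. It is therefore injective, which proves \eqref{eq:peel}. Finally, $\I_{X'}(\Theta)$ is an extension of $\OO_S(\Theta_B)\boxtimes M(\Theta_C)$ by $\I_X(\Theta)$, and so is $GV$ by Lemma~\ref{lem:closure}.
\end{proof}

\subsection{Necessity of (a) and (b)}\label{sub:nec}
We use Noetherian induction on $Y$ to show that $X$ satisfies (a) and (b) and is seminormal. If $X=B\times Y$, this follows from \eqref{eq:ind}. Otherwise we apply Proposition~\ref{prop:peel}. We have $p(X')=Y'\subsetneq Y$, so the claims hold for $X'$.

Over $Y\setminus Y'$, the sequence \eqref{eq:peel} identifies $X$ with $S\times(Y\setminus Y')$. Appending $Y$ and $S$ to the data for $X'$ gives (b). A nilpotent local section of $\OO_X$ maps to zero in $\OO_{X'}$, so it lies in $\OO_S\boxtimes M$. It vanishes at all associated points of that sheaf, hence is zero. This gives (a).

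Now let $\varphi$ be a weakly regular function on an open subset of $X$. Its restriction to $X'$ is regular. Working locally and subtracting a regular function, we may assume that $\varphi$ vanishes on $X'$. Let $Y^\circ$ be the closure of $Y\setminus Y'$. Then $S\times Y^\circ\subseteq X$, and $\varphi$ vanishes on $S\times(Y^\circ\cap Y')$. Extend $\varphi|_{S\times Y^\circ}$ by zero to $S\times Y$. The result is weakly regular. It is therefore regular, because $S$ is normal and $Y$ is seminormal. As it vanishes on $S\times Y'$, it is a section of $\OO_S\boxtimes M$, and its image in $\OO_X$ is $\varphi$. Hence $X$ is seminormal.

This completes the induction step for \eqref{eq:ind}. By (b), every component of $X$ is the product of some $S_i$ with a component of $Y_i$. The assertion about components in Theorem~\ref{B} follows by induction as well.

\subsection{Sufficiency of (a) and (b)}\label{sub:suff}
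Suppose that $X$ satisfies (a) and (b). Let $X_i$ be the set $X\cap(B\times Y_i)$ with its reduced structure. Let $Y_i^\circ$ be the closure of $Y_i\setminus Y_{i-1}$, and put $M_i=\I_{Y_{i-1}}/\I_{Y_i}$. Since $X$ is closed, we have equalities of sets
\[
X_i=X_{i-1}\cup(S_i\times Y_i^\circ),\qquad X_{i-1}\cap(S_i\times Y_i^\circ)=S_i\times(Y_{i-1}\cap Y_i^\circ).
\]
The scheme-theoretic intersection $X_{i-1}\cap(S_i\times Y_i^\circ)$ is contained in the scheme $S_i\times(Y_{i-1}\cap Y_i^\circ)$, which is reduced by \eqref{eq:ind} and Lemma~\ref{lem:sn}. So the second equality holds for schemes too. It follows that $\I_{X_{i-1}}/\I_{X_i}\simeq\OO_{S_i}\boxtimes M_i$.

Put $F_i=(\I_{X_i}/\I_{B\times Y_i})(\Theta)$. The snake lemma, applied to the surjections $\OO_{B\times Y_i}\to\OO_{X_i}$ and $\OO_{B\times Y_{i-1}}\to\OO_{X_{i-1}}$, gives
\begin{equation}\label{eq:Fi}
0\longrightarrow\I_{S_i}(\Theta_B)\boxtimes M_i(\Theta_C)\longrightarrow F_i\longrightarrow F_{i-1}\longrightarrow0.
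\end{equation}
Since $F_0=0$, Lemma~\ref{lem:closure} shows that all the $F_i$ are $GV$. Then so is $\I_X(\Theta)$, which is an extension of $F_n$ by $\OO_B(\Theta_B)\boxtimes\I_{Y_n}(\Theta_C)$. This finishes the proof of Theorem~\ref{B}. \qed

\subsection{The class of a $GV$-subscheme}
Let $A=A_1\times\dots\times A_k$ be the decomposition into indecomposable ppavs, of dimensions $g_j$ and with polarization classes $\theta_j$. The \emph{type} of a product $S^1\times\dots\times S^k$ of subvarieties is $(\dim S^1,\dots,\dim S^k)$. We order types componentwise. For a $GV$-subscheme $X$, let $\Delta(X)$ be the set of $e\in\ZZ_{\geq0}^k$ bounded above by the type of some component of $X$.

\begin{proposition}\label{prop:types}
Distinct components of a $GV$-subscheme $X$ have incomparable types, and
\[
\ch\big(\OO_X(\Theta)\big)=\sum_{e\in\Delta(X)}\ \prod_{j=1}^k\frac{\theta_j^{g_j-e_j}}{(g_j-e_j)!}.
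\]
\end{proposition}

\begin{proof}
We use induction on $k$, with $B=A_1$. In \S\ref{sub:nec}, always choose $W$ of maximal dimension. By \eqref{eq:Fi}, the set $q(\Supp R(F_{X'}))$ is contained in $q(\Supp R(F_X))$. Hence the numbers $s_i=\dim S_i$ satisfy $s_1\geq\dots\geq s_n$, and so
\[
\Delta(X)=\coprod_{i=1}^n\ \{0,\dots,s_i\}\times\big(\Delta(Y_i)\setminus\Delta(Y_{i-1})\big).
\]
By Theorem~\ref{thm:indec}(2), the Chern character of $\Phi_B(\I_{S_i}(\Theta_B))$ vanishes in codimension $\leq s_i$. Thus $\ch(\I_{S_i}(\Theta_B))$ vanishes in dimension $\leq s_i$, which gives
\[
\ch(\OO_{S_i}(\Theta_B))=\sum_{e\leq s_i}\frac{\theta_1^{g_1-e}}{(g_1-e)!}.
\]
The formula for $X$ now follows from the filtration of $\OO_X$ with graded pieces $\OO_{S_i}\boxtimes M_i$.

Let $S_i\times U$ and $S_j\times U'$ be components of $X$, where $U$ is a component of $Y_i$ not contained in $Y_{i-1}$, and similarly for $U'$. Suppose that the type of the first is at most the type of the second, and put $m=\max(i,j)$. We claim that $U$ is a component of $Y_m$. If $j>i$, then $s_i=\dots=s_j$. The general fiber of $X$ over a component of $Y_j$ containing $U$ is then a subvariety of $S_i$ of dimension $s_i$, so it equals $S_i$. The claim follows from the maximality of $S_i\times U$. By induction, any component of $Y_m$ containing $U'$ is equal to $U$. Comparing types, we get $U'=U$, and hence $i=j$.
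\end{proof}

\begin{example}\label{ex:new}
Let $D$ be a nonhyperelliptic curve of genus $3$, and let $E,E'$ be elliptic curves. Identify the theta divisor $\Theta_D\subset JD$ with $D^{(2)}$. It contains translates $S$ of $W_1(D)$ and $S'$ of $-W_1(D)$, and these meet in some point $s$. By Theorem~\ref{B}, the reduced surface
\[
(\Theta_D\times0\times0)\ \cup\ (S\times E\times0)\ \cup\ (S'\times0\times E')\ \cup\ (s\times E\times E')
\]
is a $GV$-subscheme of the fivefold $JD\times E\times E'$. It has minimal class by Proposition~\ref{prop:types}. It is not a translate of $\pm W_2$ of a curve of compact type. Indeed, the curves $S$ and $S'$ would then be translates of each other, which is impossible because $D$ is not hyperelliptic.
\end{example}

\section{Detecting the minimal class by its degree}

\subsection{}
The purpose of this section is to prove Theorem~\ref{C}. The cases $d=0$ and $d=g$ are trivial, so we assume that $0<d<g$. Put
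\[
c=g-d,\qquad N=\binom gd,\qquad \mu=\frac{\theta^c}{c!}.
\]
By the hard Lefschetz theorem, an effective $d$-cycle $Z$ determines an endomorphism $v_Z$ of $H^{d,0}(A)$ by the rule
\[
[Z]\cup\omega=\mu\cup v_Z(\omega).
\]

Choose linear coordinates with $\theta=\frac i2\sum dz_j\wedge d\bar z_j$, and put $\varepsilon=(-1)^{d(d-1)/2}(\frac i2)^d$. Since $\int_A\theta^g/g!=1$, the forms $dz_I$ with $|I|=d$ are an orthonormal basis for the Hermitian product $\langle\omega,\eta\rangle=\varepsilon\int_A\mu\wedge\omega\wedge\bar\eta$. We have
\[
\langle v_Z\omega,\eta\rangle=\varepsilon\int_Z\omega\wedge\bar\eta,\qquad \frac{\theta^d}{d!}=\varepsilon\sum_Idz_I\wedge d\bar z_I.
\]
Hence $v_Z$ is Hermitian and positive semidefinite, and its kernel consists of the forms which vanish on $Z$. In particular it has rank $r(Z)$. Moreover,
\begin{equation}\label{eq:trace}
\tr v_Z=\frac{(\theta^d\cdot Z)}{d!}.
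\end{equation}
The forms $\omega\wedge\bar\eta$ span $H^{d,d}(A)$, so $v_Z$ is the identity if and only if $[Z]=\mu$.

\subsection{The eigenvalues of $v_Z$}

\begin{lemma}\label{lem:integral}
The eigenvalues of $v_Z$ are algebraic integers.
\end{lemma}

\begin{proof}
Poincar\'e duality and the unimodular form $\theta$ give an isomorphism
\[
\psi\colon H^{2g-d}(A,\ZZ)\simeq{\textstyle\bigwedge^d}H_1(A,\ZZ)\simeq{\textstyle\bigwedge^d}H^1(A,\ZZ)=H^d(A,\ZZ).
\]
The operator $\omega\mapsto\psi(\mu\cup\omega)$ commutes with the symplectic group. It therefore acts by a scalar on the primitive cohomology in degree $d$, which is an irreducible representation.

Choose a symplectic basis of $H^1(A,\ZZ)$, so that $\theta=\sum e_j\wedge f_j$. The class $\omega=e_1\wedge\dots\wedge e_d$ is primitive, and $\mu\cup\omega=\omega\wedge\prod_{j>d}(e_j\wedge f_j)$. This is mapped by $\psi$ to $\pm\omega$, so the scalar is $\pm1$. Since $H^{d,0}(A)$ is primitive, $\pm v_Z$ is the restriction to $H^{d,0}(A)$ of the endomorphism $\omega\mapsto\psi([Z]\cup\omega)$ of the lattice $H^d(A,\ZZ)$.
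\end{proof}

\begin{lemma}\label{lem:conjugate}
Let $\sigma$ be a field automorphism of $\CC$, and let $(A^\sigma,\Theta^\sigma,Z^\sigma)$ be obtained by base change along $\sigma$. The characteristic polynomial of $v_{Z^\sigma}$ is the image under $\sigma$ of that of $v_Z$.
\end{lemma}

\begin{proof}
Write $Z=\sum m_iZ_i$, and let $f_i\colon\widetilde Z_i\to A$ be a resolution of $Z_i$. The trace maps of algebraic Serre duality define a pairing
\[
b_Z\colon H^0(A,\Omega_A^d)\times H^d(A,\OO_A)\longrightarrow\CC,\qquad b_Z(\omega,\xi)=\sum_im_i\operatorname{Tr}_{\widetilde Z_i}f_i^*(\omega\cup\xi),
\]
whose formation commutes with base change along $\sigma$. Up to a nonzero constant depending only on $d$, it is the pairing $\int_Z\omega\wedge\xi$.

Let $Z_0$ be a complete intersection of $c$ general members of $|3\Theta|$. Its class is $3^cc!\,\mu$, so $b_{Z_0}$ is perfect, and $v_Z$ is characterized by
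\[
b_{Z_0}(v_Z\omega,\xi)=3^cc!\cdot b_Z(\omega,\xi).
\]
The same identity for $Z^\sigma$ and $Z_0^\sigma$ shows that $v_{Z^\sigma}$ is the base change of $v_Z$.
\end{proof}

\begin{proposition}\label{prop:rank}
We have $\tr v_Z\geq r(Z)$, with equality if and only if $v_Z$ is an orthogonal projector.
\end{proposition}

\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be the nonzero eigenvalues of $v_Z$, where $r=r(Z)$; we may assume $Z\neq 0$. By Lemma~\ref{lem:integral}, their product is a nonzero algebraic integer. Hence $\prod_i|\sigma(\lambda_i)|\geq1$ for some automorphism $\sigma$ of $\CC$. By Lemma~\ref{lem:conjugate}, the $\sigma(\lambda_i)$ are the nonzero eigenvalues of $v_{Z^\sigma}$. As $Z^\sigma$ is effective, they are positive real numbers. The trace of $v_Z$ is rational by \eqref{eq:trace}, so
\[
\tr v_Z=\sum_i\sigma(\lambda_i)\ \geq\ r\cdot\Big(\prod_i\sigma(\lambda_i)\Big)^{1/r}\ \geq\ r.
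\]
Equality forces $\sigma(\lambda_i)=1$, and hence $\lambda_i=1$, for all $i$. The converse is clear.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
The inequality follows from Proposition~\ref{prop:rank} and \eqref{eq:trace}. If $r(Z)=N$, equality means that $v_Z$ is the identity, that is, $[Z]=\mu$.

Suppose now that $Z=\sum m_iZ_i$ has class $\mu$. Then $\sum m_iv_{Z_i}$ is the identity, and therefore
\[
N=\sum_im_i\tr v_{Z_i}\ \geq\ \sum_im_i\,r(Z_i)\ \geq\ \sum_ir(Z_i)\ \geq\ N.
\]
It follows that all $m_i$ equal $1$, and that the $v_{Z_i}$ are orthogonal projectors with sum the identity. Their images are thus mutually orthogonal.

Assume that there are two components $Z_1\neq Z_2$. Choose the coordinates so that the tangent space of $Z_2$ at some smooth point is given by $z_{d+1}=\dots=z_g=0$. Then $dz_1\wedge\dots\wedge dz_d$ is orthogonal to every form which vanishes on $Z_2$. So it lies in the image of $v_{Z_2}$, and hence in the kernel of $v_{Z_1}$. Thus a nonzero decomposable $d$-form vanishes on $Z_1$; in other words, $Z_1$ is not geometrically nondegenerate. This cannot happen in a simple abelian variety, see \cite[\S II]{Ran} or \cite[Chapter~8]{De3}. \qed

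\subsection{Consequences}
The known criteria involving the minimal class now become numerical.

\begin{corollary}
Let $(A,\Theta)$ be an indecomposable ppav of dimension $g$, and let $X\subset A$ be a nondegenerate subvariety of dimension $1\leq d\leq g-2$ with $(\theta^d\cdot X)\leq\frac{g!}{(g-d)!}$. Then $X$ is standard in each of the following cases:
\begin{enumerate}
\item $(A,\Theta)$ is a Jacobian.
\item $g\leq4$.
\item $g=5$, $d=2$, and $X+X'=\Theta$ for some surface $X'$ with $(\theta^2\cdot X')\leq20$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{C}, $X$ has minimal class. The first two cases follow from \cite[Theorem~5.1]{De2} and \cite{Ran}. In the third case $X'$ is nondegenerate by \cite[Theorem~1]{Sch}, so it also has minimal class, and \cite[Theorem~B]{CMPS} applies.
\end{proof}

\begin{remark}
Let $X$ be a $GV$-subscheme of pure dimension $d$. By Proposition~\ref{prop:types}, $v_X$ is the projector onto the sum of those K\"unneth summands of $H^{d,0}(A)$ which correspond to the types of the components of $X$. So $X$ attains equality in the first inequality of Theorem~\ref{C}, whether or not it is nondegenerate. The converse fails for decomposable ppavs. For instance, three pairwise disjoint translates of the factors of a product of three elliptic curves form a curve of minimal class with $\chi(\OO_X(\Theta))=3$, which is therefore not a $GV$-subscheme.
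\end{remark}

\end{document}
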